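\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bj}{{\bf j}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Galois orbits of lattice points in the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G32; 14H10; 11J81; 14G22}

\begin{abstract}
\noindent The lattice points in $\modm_{g,n}$ are curves defined over $\bar\bq$, and their number is a polynomial of degree $6g-6+2n$ in the perimeters. We prove that, up to a power of the logarithm, this number is the size of a single Galois orbit. The proof combines an $\ell$-adic gluing of pairs of pants with an argument from transcendence theory.
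\end{abstract}

\maketitle

\section{Introduction}

Let $\modm_{g,n}$ denote the moduli space of smooth $n$-pointed curves of genus $g$, where $n\geq1$ and the dimension $d=3g-3+n$ is positive. Fix positive integers $\bb=(b_1,...,b_n)$ with even sum and put $b=\max b_i$. Strebel's theorem identifies $\modm_{g,n}$ with the space of metric fatgraphs whose faces have perimeters $b_i$. Norbury \cite{Nor} counted the fatgraphs with integer edge lengths. Their number $N_{g,n}(\bb)$, weighted by automorphisms, is a polynomial of degree $2d$ depending on the parities of the $b_i$, and its leading coefficients give the Witten--Kontsevich intersection numbers \cite{Kon}. He also observed that these lattice points are dessins d'enfants, and so are defined over $\bar\bq$. We take that description as the definition.

\begin{defn}
A {\em lattice point} is an isomorphism class $(X,p_1,...,p_n,F)$ where $F:X\to\bp^1$ has polar divisor $\sum b_ip_i$, is unramified outside $\{2,-2,\infty\}$, has index $2$ at every point over $-2$, and has index at least $2$ at every point over $2$. Its {\em degree} is the size of its orbit under ${\rm Gal}(\bar\bq/\bq)$.
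\end{defn}

The fatgraph is $F^{-1}[-2,2]$. By uniqueness of Strebel differentials, the degree is that of the algebraic point $(X,p_1,...,p_n)$ of $\modm_{g,n}$. Finding the Galois orbits of dessins is the basic problem raised by Grothendieck \cite{Gro}. Invariants bound the orbits from above, but it is hard to prove that two dessins are conjugate. We show that for every $(g,n)$ there are orbits almost as large as the whole lattice count.

\begin{theorem}\label{th:main}
There are constants $A$ and $\ell_0$, depending only on $(g,n)$, such that for all $\bb$ with $b\geq A$ some lattice point has degree at least
\[ \frac{N_{g,n}(\bb)}{(\log b)^A}.\]
More precisely, let $\ell$ be the least prime greater than $\ell_0$ that divides none of the non-zero integers $\sum\epsilon_ib_i$ with $\epsilon_i\in\{0,\pm1\}$. Then at least $\ell^{-A}N_{g,n}(\bb)$ lattice points have degree this large.
\end{theorem}

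One always has $\ell=O(\log b)$, and $\ell$ is bounded outside a set of $\bb$ of arbitrarily small density. So typically a positive proportion of all lattice points lie in at most $(\log b)^{O(1)}$ orbits. In particular the degree of Norbury's polynomial has an arithmetic meaning.

\begin{cor}
The largest degree of a lattice point is $b^{6g-6+2n+o(1)}$ as $b\to\infty$.
\end{cor}

Earlier lower bounds have had two sources. Pakovich \cite{Pak} bounded the degrees of plane trees from below using torsion on hyperelliptic Jacobians. Wewers \cite{Wew} and Zapponi \cite{Zap} found ramification in fields of moduli at primes of bad reduction. The closest work is \cite{Zap}, which describes the bad reduction of Lam\'e curves. These correspond to the trivalent lattice points of $\modm_{1,1}$, and to zeros of a weight one Eisenstein series \cite{CKLW}. The ramification found there gives orbits of size linear in $b$, whereas $N_{1,1}(b)\sim b^2/48$. We know of no published lower bound with the right exponent for any $(g,n)$.

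Our first step extends Zapponi's degenerations to all $(g,n)$. It gives orbits whose size is about the square root of the lattice count.

\begin{theorem}\label{th:glue}
With $\bb$ and $\ell$ as in Theorem~\ref{th:main}, at least $\ell^{-A}N_{g,n}(\bb)$ lattice points have totally degenerate reduction at a fixed place over $\ell$, and a field of moduli with ramification index at least $b^d/(\log b)^A$ there.
\end{theorem}

Javanpeykar \cite{Jav} bounded the height of a Belyi curve by a power of the degree of the Belyi map. We need a much smaller bound, but only on average.

\begin{theorem}\label{th:height}
Fix a Weil height on $\modm_{g,n}$. The heights of the trivalent lattice points have sum $O(b^{2d}\log b)$.
\end{theorem}

The points in Theorem~\ref{th:glue} come in about $b^d$ families, indexed by integer lengths $\bw$ of the curves in a pants decomposition. Inertia at $\ell$ acts within each family by twisting and cannot change $\bw$. The heart of the paper is the proof that a global Galois orbit nevertheless meets a large part of the families. Each family lies on a transcendental leaf. If an orbit met few leaves, Siegel's lemma would give a polynomial of small degree vanishing on it. The ramification would then force this polynomial to have more contact with the leaves than any polynomial of its degree can have.

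The use of power series at a degeneration goes back to the $G$-function method of Bombieri and Andr\'e \cite{And}, which Daw and Orr \cite{DO} applied to Galois orbits. The bound on contact follows ideas of Nesterenko \cite{Nes} and Philippon \cite{Phi}. We do not remove the logarithm in Theorem~\ref{th:main}, and we prove nothing about the degrees of the remaining lattice points.

Theorems~\ref{th:glue} and \ref{th:height} are proven in Section~\ref{sec:des}. Section~\ref{sec:leaf} constructs the leaves and bounds their contact with hypersurfaces. Section~\ref{sec:orb} contains the proof of Theorem~\ref{th:main}.

\section{Dessins}\label{sec:des}

From now on $c$ and $C$ are positive constants that depend only on $(g,n)$ and may change from line to line. We assume that $b$ is large and relabel so that $b=b_1\geq...\geq b_n$. By \cite{Nor} there are at most $Cb^{2d}$ lattice points. Fix $\bar\bq\subset\bar\bq_\ell$, with $\val\ell=1$.

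The Strebel differential of a lattice point is $q=dF^2/(F^2-4)$. It has quadratic residue $b_i^2$ at $p_i$ and a zero of order $k-2$ at a vertex of valency $k$. On the {\em spectral curve} $\Sigma$, the double cover of $X$ defined by $\sqrt q$, we can write $F=f+f^{-1}$ and $\sqrt q=d\log f$. The lattice point is {\em trivalent} if the zeros of $q$ are simple. In that case $\Sigma$ has $m=4g-4+2n$ ramification points and genus $g+d$.

\subsection{Pairs of pants}

The standard coordinates at $0,1,\infty\in\bp^1$ are $z_1=z$, $z_2=1-z$ and $z_3=1/z$.

\begin{lemma}\label{th:pants}
Let $w_1,w_2,w_3$ be positive integers prime to the odd prime $\ell$, with even sum, and let $\epsilon_i=\pm1$. Suppose that either
\begin{enumerate}
\item[(i)] all of $w_1\pm w_2\pm w_3$ are prime to $\ell$, and $\sigma=0$, or
\item[(ii)] $\sigma=\sum\epsilon_iw_i$ has valuation $1$.
\end{enumerate}
Then there is a trivalent lattice point $F$ of $\modm_{0,3}$ with perimeters $w_i$, and on each open disc $|z_i|<1$ a coordinate $\tilde z_i=z_i(1+O(z_i))$ in which
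\[ F=\lambda_i\tilde z_i^{-w_i}+\lambda_i^{-1}\tilde z_i^{w_i},\qquad\val\lambda_i=-\epsilon_i\sigma/2.\]
\end{lemma}

\begin{proof}
Put
\[ q=\frac{Q(z)\,dz^2}{z^2(1-z)^2},\qquad Q=w_1^2(1-z)+w_2^2z-w_3^2z(1-z).\]
The discriminant of $Q$ is $\prod(w_1\pm w_2\pm w_3)$. At most one factor is divisible by $\ell$, since the $w_i$ are units. Write the roots of $Q$ as $z_0\pm2\delta$. They are not congruent to $0$, $1$ or $\infty$, and $\val\delta$ is $0$ in case (i) and $1/2$ in case (ii).

The spectral curve is parametrised by $z=z_0+\delta(\zeta+\zeta^{-1})$. Choose $\zeta_1,\zeta_2,\zeta_3$ over $0,1,\infty$ with $|\zeta_1|=|\zeta_2|=|\delta|$ and $\zeta_3=0$, and let $-\epsilon'_iw_i$ be the residue of $\sqrt q$ at $\zeta_i$. Comparing residues,
\[ \sqrt q=d\log f,\qquad f=\prod_i\left(\frac{1-\zeta_i\zeta}{\zeta-\zeta_i}\right)^{\epsilon'_iw_i}.\]
We have $f(1/\zeta)=1/f(\zeta)$, and $f(\pm1)=1$ because $\sum w_i$ is even. So $F=f+f^{-1}$ is a function of $z$ with $dF^2/(F^2-4)=q$, and $F=2$ at both zeros of $q$. Reading the ramification of $F$ from the divisor of $q$ shows that $F$ is a trivalent lattice point.

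In case (ii) the reduction of $\sqrt q$ on the sheet containing the $\zeta_i$ is a rational form in $z$. Hence $\sum\epsilon'_iw_i\equiv0$ mod $\ell$, and after changing the sign of $\sqrt q$ we may assume $\epsilon'=\epsilon$.

In both cases, on the lift of $|z_i|<1$ through $\zeta_i$ we have $|\zeta-\zeta_i|=|\delta z_i|$, $|\zeta-\zeta_j|=|\delta|$ for $j\neq i$, and $|1-\zeta_j\zeta|=1$ for all $j$. So $z_i^{w_i}f^{\epsilon'_i}$ has constant absolute value $|\delta|^{-\epsilon_i\sigma}$ on this disc. It is therefore a constant $\lambda_i$ times an integral power series with constant term $1$. Since $\ell\nmid w_i$, that series has an integral $w_i$-th root, which gives $\tilde z_i$.
\end{proof}

\subsection{Gluing}

Build a trivalent graph $\Gamma$ of genus $g$ with $n$ legs as follows. Start from leg $1$ and run along a path. At successive vertices attach the legs $2,...,n$ and then $g$ tadpoles, where a tadpole is a stem ending in a loop. The last vertex of the path receives the last two of these. For $(g,n)=(1,1)$ take a loop with a leg. Number the edges $e=1,...,d$ so that the numbers increase away from leg $1$.

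Give leg $i$ the weight $b_i$ and edge $e$ a positive integer weight $w_e$. At a vertex $v$, give the sign $+1$ to legs and to the half-edge leading back to leg $1$, and the sign $-1$ to the other half-edges. Let $\sigma_v$ be the signed sum of the weights at $v$. In genus $0$ the last vertex is treated differently: we put $\sigma_v=0$ there, unless $n=4$ and all $b_i$ are equal, in which case we give its edge the sign $-1$. For an edge with ends at $v,v'$ of signs $\epsilon,\epsilon'$ put
\[ \nu_e=-\epsilon\sigma_v-\epsilon'\sigma_{v'}.\]
For a suitable large constant $C$, call $\bw=(w_1,...,w_d)$ {\em admissible} if
\begin{enumerate}
\item[(a)] $100^{-e}b\leq w_e\leq2\cdot100^{-e}b$ for all $e$,
\item[(b)] Lemma~\ref{th:pants} applies at each vertex $v$, with these signs and $\sigma=\sigma_v$,
\item[(c)] $\gcd\bigl(w_e,\ \nu_e\prod_{e'\neq e}w_{e'}\bigr)\leq(\log b)^C$ for all $e$.
\end{enumerate}

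\begin{lemma}\label{th:adm}
There are at least $c\ell^{-2d}b^d$ admissible vectors. There is an integer $D\geq b/(\log b)^C$ such that, for each of them, $1\leq\nu_e/2w_e\leq C$ and the numbers
\[ \sum_ej_e\frac{\nu_e}{2w_e},\qquad0\leq j_e<D,\]
are distinct modulo $\bz$.
\end{lemma}

\begin{proof}
We first find a residue class modulo $2\ell^2$ on which (b) holds. Working outwards from leg $1$, impose $\sigma_v\equiv2\ell$ mod $2\ell^2$ at every vertex except the last vertex in genus $0$. While legs are being attached, this determines the next weight, which is congruent modulo $2\ell$ to a partial sum $b_1+...+b_j$.

If $g\geq1$, give the stems even weights congruent to $\frac1g\sum b_i$ modulo $\ell$. The last stem is forced and has this form, and the loops are then determined modulo $\ell^2$. Taking $\ell_0>2g$, all weights are prime to $\ell$. If $g=0$, the factors in Lemma~\ref{th:pants}(i) at the last vertex are congruent modulo $2\ell$, up to sign, to $b_1+...+b_{n-2}\pm b_{n-1}\pm b_n$. These are even. They are non-zero, hence prime to $\ell$, unless $n=4$ and all $b_i$ are equal. In that case the last vertex is a copy of the first.

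Assume (a). Let $e$ leave a vertex $v$ whose incoming weight is $I$, with $I=b$ at the first vertex. The outgoing weights at $v$ are at most $I/50$, and the weights of the legs do not increase along the path. Hence $\nu_e\geq I-3I/50\geq2w_e$. Clearly $\nu_e\leq Cb\leq Cw_e$.

Fix $e$ and all the other weights. Then $\nu_e$ is congruent modulo $w_e$ to a positive integer independent of $w_e$. So the gcd in (c) is $\gcd(w_e,M)$ for a fixed integer $0<M\leq b^C$. As $w_e$ runs through its residue class in the range (a), the mean of $\log\gcd(w_e,M)$ is at most
\[ \sum_{p^j|M}\left(\frac2{p^j}+\frac{C\ell^2}b\right)\log p\leq C\log\log b.\]
By Markov's inequality, (c) holds for at least half of the vectors in the class that satisfy (a). This gives the count.

Finally, if $\sum j_e\nu_e/2w_e$ is an integer, multiplying by $2\prod_{e'\neq e}w_{e'}$ shows that $w_e$ divides $j_e\nu_e\prod_{e'\neq e}w_{e'}$. By (c), either $j_e=0$ or $|j_e|\geq w_e/(\log b)^C$.
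\end{proof}

Let $X_0$ be the stable curve with dual graph $\Gamma$ and components $(\bp^1;0,1,\infty)$. Fix an affine \'etale neighbourhood $(U,o)$ of $X_0$ in $\overline\modm_{g,n}$, defined over $\bz[1/m_0]$ for some integer $m_0$. Choose \'etale coordinates $t=(t_1,...,t_d)$ such that near the node $e$ the family is $zz'=t_e$, where $z,z'$ restrict to standard coordinates on $X_0$. We take $\ell_0>m_0$.

A quadratic differential on $X_0$ with at most double poles at the nodes and marked points is determined by its quadratic residues there. So after shrinking $U$, the differentials with quadratic residues $b_i^2$ at the $p_i$ can be written
\[ q=\sum_ib_i^2q_i+\sum_eu_eq_e,\]
with the $q_i,q_e$ independent of $\bb$, in such a way that on $X_0$ the quadratic residue at the node $e$ is $u_e$. They form a space $\cq=U\times\ba^d$ with \'etale coordinates $(t,u)$.

Let $S\subset\cq(\bar\bq)$ be the set of points given by trivalent lattice points. The map from $S$ to the set of lattice points is Galois equivariant and at most $C$-to-one, so we may work with $S$.

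\begin{proof}[Proof of Theorem~\ref{th:glue}]
Let $\bw$ be admissible and put the lattice point of Lemma~\ref{th:pants} at each vertex. Let $(\lambda,\tilde z)$ and $(\lambda',\tilde z')$ belong to the two ends of $e$. Choose one of the $w_e$ solutions of
\[ \tau_e^{w_e}=\lambda\lambda'.\]
Then $\val\tau_e=\nu_e/2w_e>0$. Remove the discs $|\tilde z|\leq|\tau_e|$ and $|\tilde z'|\leq|\tau_e|$, and identify the remaining annuli by $\tilde z\tilde z'=\tau_e$. The result is a smooth proper rigid curve, hence an algebraic curve $X$, with stable reduction $X_0$.

On the annulus we have $\lambda'\tilde z'^{-w_e}=\lambda^{-1}\tilde z^{w_e}$. So the functions $F$ on the two sides agree exactly, and they define a rational function on $X$. Its poles are the legs and its ramification is inherited from the pieces. Thus it is a trivalent lattice point, and like every three-point cover it is defined over $\bar\bq$.

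It determines a point $x\in S$ at which $U$ reduces to $o$. We call $x$ a {\em glued point of type $\bw$}. Modulo the maximal ideal,
\begin{equation}\label{eq:glued}
t_e(x)/\tau_e\equiv1,\qquad u_e(x)\equiv w_e^2,\qquad\text{and so}\quad\val t_e(x)=\nu_e/2w_e.
\end{equation}
On the annulus $e$ the form $\sqrt q=w_e\,d\tilde z/\tilde z$ has residue $w_e$, so $x$ determines $\bw$. It also determines the $\tau_e$, since the $w_e$-th roots of unity are distinct modulo the maximal ideal. Hence there are at least $c\ell^{-2d}b^{2d}$ glued points. By Lemma~\ref{th:adm} the field $\bq_\ell(t(x))$ has ramification index at least $D^d$.
\end{proof}

{\em Remark.} Conditions (a) and (c) are not needed for the gluing itself. For $(g,n)=(1,1)$ it gives Tate curves with $\val j=-(b-2w)/w$, whenever $w<b/2$ is prime to $\ell$ and $\val(b-2w)=1$. For $b=10$, $\ell=3$ and $w=2$ the two choices of $\tau$ give both trivalent lattice points, whose edge lengths are $(1,1,3)$ and $(1,2,2)$.

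\subsection{Heights}

We prove Theorem~\ref{th:height} together with the following version of it, where $h(x)$ is the absolute logarithmic Weil height of $(t(x),u(x))$:
\begin{equation}\label{eq:height}
\sum_{x\in S}h(x)\leq Cb^{2d}\log b.
\end{equation}
We use the arithmetic B\'ezout inequality \cite{BGS}. Let $\mathcal T$ be an integral scheme, flat over $\bz$ and finite over $\bp^N_\bz$, and let $s\neq0$ be a section of $\co(k)$ on $\mathcal T$. Then
\[ \deg{\rm div}\,s=k\deg\mathcal T,\qquad h({\rm div}\,s)\leq k\,h(\mathcal T)+\deg\mathcal T\cdot\log\|s\|_{\sup},\]
and effective cycles have non-negative height. To bound the components of the common zero set of several sections, one applies this repeatedly, cutting each component that is not yet inside the zero set by a section that does not vanish on it.

\begin{proof}[Proof of Theorem~\ref{th:height}]
Fix a projective scheme $\mathcal V\subset\bp^N_\bz$ that is finite and surjective over $\overline\modm_{g+d,2n+m}$. Write the marked points as $p_i^\pm$ and $r_j$. Let $V\subset\mathcal V_\bq$ be the locus where the curve is smooth and has an involution that exchanges $p_i^+$ with $p_i^-$ and fixes exactly the $r_j$. Let $T\subset V$ be the locus where $\sum b_i(p_i^+-p_i^-)$ is the divisor of a function $f$.

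Cut $V$ into finitely many smooth strata, independent of $\bb$. We may assume that over each of them the involution varies in a family, after a finite \'etale cover, and that the Jacobians have a projective embedding with a complete system of addition laws of bidegree $(2,2)$ \cite{LR}. Multiplication by $2k$ and by $2k+1$ are obtained from multiplication by $k$ and $k+1$ by one addition. By induction, multiplication by $k$ is given by forms whose degrees and logarithmic heights, in all variables, are $O(k^2)$.

So on each stratum $T$ is cut out by forms of degree and logarithmic height at most $Cb^2$. Its components have codimension at most $d$, because the divisor class lies in the anti-invariant part of the Jacobian, which has dimension $d$. By B\'ezout, their total degree and total height are at most $Cb^{2d}$.

Let $\mathcal T$ be the normalisation of the closure in $\mathcal V$ of one of these components. The value $Z_j$ of $d\log f$ at $r_j$ is a rational section of the cotangent line $L_j$ on $\mathcal T$. It is regular. Indeed, over a discrete valuation ring $r_j$ reduces to a smooth point away from the $p_i^\pm$, so a constant multiple of $f$ is a unit near it.

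At a complex point, $r_j$ has a coordinate disc of uniform size avoiding the $p_i^\pm$. There $\log f$ is holomorphic and $f$ takes each value at most $nb$ times. So the image of $\log f$ contains no disc of radius $Cb$, and Bloch's theorem gives $\|Z_j\|\leq Cb$. Multiply the $Z_j$ by generating sections of $\co(C)\otimes L_j^{-1}$ and apply B\'ezout again. The isolated common zeros of the $Z_j$ have total height at most $Cb^{2d}\log b$.

The spectral curve of a trivalent lattice point is a common zero of the $Z_j$. Conversely, at any common zero in $T$ the anti-invariant form $d\log f$ has double zeros at the $r_j$, and these are all of its zeros. After scaling, $f(r_j)=\pm1$, so $f$ is branched only over $0,\infty,\pm1$. There are finitely many such covers, so the zeros are isolated.

Finally, the point of $V$ determines the pointed curve $X$ and the differential $q/b^2$ up to finitely many choices, by an algebraic correspondence independent of $\bb$. So the height of $X$, and $h(x)$, are at most $C$ times the height in $V$ plus $C\log b$.
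\end{proof}

\section{Leaves}\label{sec:leaf}

Near the node $e$ write $q=\phi_e\,dz^2/z^2$. The function $\phi_e$ is linear in the $u_{e'}$ and the $b_i^2$, with coefficients that are algebraic power series in $z,z',t$, and its value at the origin is $u_e$. By Eisenstein's theorem we may suppose $m_0$ chosen so that terms of degree $j$ have denominator dividing $m_0^j$.

Let $a_e(t,u)=\sqrt{u_e}+O(t)$ be the constant term of $\sqrt{\phi_e}$ as a Laurent series in $z$. Over $\bc$ it is the normalised period of $\sqrt q$ around the vanishing cycle. Over $\bar\bq_\ell$ it is the residue of $\sqrt q$ on the annulus. The {\em leaf} $\Lambda_\bw$ is the germ at $(o,\bw^2)$ defined by $a_e=w_e$ for all $e$, where $\bw^2=(w_1^2,...,w_d^2)$. It is a graph $u=\beta(t;\bw)$. For a polynomial $P(t,u)$ write
\[ P(t,\beta(t;\bw))=\sum_\bj P_\bj(\bw)t^\bj.\]

\begin{lemma}\label{th:exp}
Let $\Delta=2m_0w_1\cdots w_d$ and $\deg P\leq k$ with $k\geq1$. Then $\Delta^{6|\bj|}P_\bj(\bw)$ is a linear form in the coefficients of $P$. Its coefficients are integer polynomials in $\bw$ of degree at most $C(|\bj|+k)$, with values at most $b^{C(|\bj|+k)}$ for admissible $\bw$. A glued point of type $\bw$ satisfies $u=\beta(t;\bw)$ in $\bar\bq_\ell$.
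\end{lemma}

\begin{proof}
Replace $z,z',t$ by $\Delta^3z,\Delta^3z',\Delta^6t$ and put $u_e=w_e^2+\Delta^2\gamma_e$. Expand the square root by the binomial series and multiply the equation $a_e/w_e=1$ by $2w_e^2/\Delta^2$. The equations become power series in $(\gamma,t)$ over $\bz[\bw,\bb]$ that vanish at the origin, with Jacobian in $\gamma$ equal to the identity there. So $\gamma$ is a power series in $t$ over $\bz[\bw,\bb]$.

Thus $\Delta^{6|\bj|}$ times the coefficient of $t^\bj$ in $\beta_e$ is an integer polynomial in $(\bw,\bb)$. It is homogeneous of degree $6d|\bj|+2$, because $\beta$ is homogeneous of degree $2$. The series $\beta$ converges uniformly for small $t$ on the torus $|w_e|=|b_i|=1$. By Cauchy's inequality the coefficients of this polynomial are at most $C^{|\bj|+1}$. The statement about $P_\bj$ follows.

A glued point has $a_e=w_e$, and $t\equiv\gamma\equiv0$ by (\ref{eq:glued}). Since $\ell\nmid\Delta$, the last statement is the uniqueness in Hensel's lemma.
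\end{proof}

\subsection{Density}

In this subsection and the next we work over $\bc$. Let $\cq^\circ\subset\cq\times\ba^n$ be the open set, with $\bb$ now allowed to vary, where the zeros of $q$ are simple and avoid the nodes and marked points. It contains $(o,\bw^2,\bb)$ for admissible $\bw$. The spectral curves form a nodal family over $\cq^\circ$.

Let $\mathbb V$ be the anti-invariant part of the first cohomology of $\Sigma$ with the poles of $\sqrt q$ removed. Logarithmic de Rham cohomology extends $\mathbb V$ to an algebraic vector bundle on $\cq^\circ$. The connection has logarithmic poles with nilpotent residues along $t_e=0$, and $\sqrt q$ gives a nowhere vanishing section $\eta$. Near $(o,\bw^2,\bb)$ the vanishing cycles give flat holomorphic covectors $\alpha_e$, which we normalise by $\alpha_e(\eta)=a_e$.

We use the Ax--Schanuel theorem of Bakker and Tsimerman \cite[Theorem 1.1]{BT} (see also \cite{BCFN}) in the following form. Consider a variation of mixed Hodge structure of geometric origin on a smooth variety $Y$, with algebraic monodromy group $G$. The Zariski closure $\mathcal F$ of a flat frame in the frame bundle is a principal $G$-bundle over $Y$. If an irreducible analytic germ $\Lambda\subset Y$ is Zariski dense, then the Zariski closure of its flat lift to $\mathcal F$ has dimension at least $\dim\Lambda+\dim G$.

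\begin{lemma}\label{th:dense}
If $\bw$ is admissible, no non-zero polynomial $P(t,u)$ vanishes on $\Lambda_\bw$.
\end{lemma}

\begin{proof}
Let $Y$ be a smooth dense open subset of the Zariski closure of $\Lambda_\bw$, lying over smooth curves and inside $\cq^\circ$. We must show that $\dim Y=2d$. Let $\mathfrak g$ be the Lie algebra of the monodromy group $G$ of $\mathbb V$ on $Y$. It preserves the pure part $H=H^1(\Sigma)^-$, of dimension $2d$, and its image $\bar{\mathfrak g}$ in ${\rm End}\,H$ is semisimple \cite[4.2.9]{Del}.

Loops in $\Lambda_\bw$ around $t_e=0$ show that $\mathfrak g$ contains the Picard--Lefschetz logarithms $N_e=\alpha_e(\cdot)\check\alpha_e$, where $\check\alpha_e\in H$. Every component of the limiting spectral curve is preserved by the involution, so there is no relation among the anti-invariant vanishing cycles. Hence the $\check\alpha_e$ form a basis of a Lagrangian subspace of $H$, which is the common kernel of the $\alpha_e$.

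Complete $N=\sum N_e$ to an $\mathfrak{sl}_2$-triple in $\bar{\mathfrak g}$, with opposite element $N^-$. Then $H$ is a sum of $d$ standard representations, so $(N^-)^2=0$ and $\alpha_e(N^-\check\alpha_{e'})=\delta_{ee'}$. Let $\Xi_e\in\mathfrak g$ lift $N^-N_eN^-=-\frac12[N^-,[N^-,N_e]]$. Then $\alpha_{e'}(\Xi_e\check\alpha_{e''})$ is $1$ if $e=e'=e''$ and is $0$ otherwise.

In a flat frame along $\Lambda_\bw$,
\[ \eta=\frac1{2\pi i}\sum_ew_e\log t_e\cdot\check\alpha_e+O(1).\]
So the matrix $\alpha_{e'}(\Xi_e\eta)$ is ${\rm diag}(w_e\log t_e/2\pi i)+O(1)$, which is invertible for small $t$. This says that the algebraic map $a=(\alpha_e(\eta))_e:\mathcal F\to\bc^d$ is a submersion at such points of the lifted leaf. The lifted leaf lies in $a^{-1}(\bw)$, so its Zariski closure has dimension at most $\dim Y+\dim G-d$. Ax--Schanuel gives $d+\dim G\leq\dim Y+\dim G-d$.
\end{proof}

\subsection{Vanishing}

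\begin{lemma}\label{th:van}
There is a constant $C$ with the following property. Let $W$ be a set of admissible vectors, let $K\geq2$, and let $P(t,u)\neq0$ have degree at most $k$, with $k\geq1$. Suppose that $P_\bj(\bw)=0$ for all $\bw\in W$ and all $|\bj|<K^Ck$. Then a non-zero polynomial of degree at most $Ck/K$ vanishes on $W$.
\end{lemma}

The proof uses two facts from intersection theory. The first is Chardin's bound on Hilbert functions \cite{Cha}. It implies that a reduced subvariety of $\bp^N$ of pure codimension $\chi\geq1$ and degree $\delta$ lies on a hypersurface of degree at most $C_N\delta^{1/\chi}$.

For the second, let $\mathfrak a\neq0$ be the base ideal of a linear system in an ample line bundle $L$ on a projective variety of dimension $\rho$. Write $\sum r_EE$ for the exceptional divisor of its normalised blow-up, and $Z_E$ for the image of $E$. Then
\begin{equation}\label{eq:dist}
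\sum_Er_E\,(L^{\dim Z_E}\cdot Z_E)\leq L^\rho.
\end{equation}
This is \cite[Proposition 3.1]{EL}. Its proof uses only that $L-\sum r_EE$ is nef and relatively ample, so it does not need smoothness. Suppose also that a function $\varphi$ vanishes on every $Z_E$ through a point $p$, and let $r$ be the largest of the corresponding $r_E$. Then $\varphi^r$ is integral over $\mathfrak a$ near $p$. So every arc $\gamma$ centred at $p$ satisfies
\begin{equation}\label{eq:loj}
\ord_\gamma\mathfrak a\leq r\ord_\gamma\varphi.
\end{equation}

\begin{proof}
{\em The vector field.} By Lemma~\ref{th:dense} we can choose $\theta\in(\bc^*)^d$ so that $P$ vanishes identically on none of the curves $\Lambda_\bw\cap\{t=s\theta\}$, $\bw\in W$. We regard $P$ as a polynomial in $(s,u)$.

Cover $\cq^\circ$ once and for all by finitely many affine open sets on which $\mathbb V$ has a frame beginning with $\eta$. By splitting $W$ into $C$ parts, we may work in one of them. On the slice $t=s\theta$, with $\bb$ fixed, let $Y_0(s,u)$ be the matrix of values of the $\alpha_e$ on the frame. Its first column is $a$, and
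\[ dY_0=Y_0\Bigl(R\,\frac{ds}s+\sum_e\Omega_e\,du_e\Bigr),\]
where $R$ and $\Omega_e$ are regular algebraic matrices and $R$ is nilpotent on $s=0$. Adjoin a matrix of variables $y$ of the same size as $Y_0$, and define
\[ \xi=s\partial_s+\sum_e\kappa_e\partial_{u_e},\qquad\xi y=y\Bigl(R+\sum_e\kappa_e\Omega_e\Bigr).\]
The $\kappa_e$ are determined by requiring the first column of $\xi y$ to vanish. This is a linear system whose matrix is $\partial a/\partial u$ when $y=Y_0$, and we invert its determinant.

We obtain a regular vector field $\xi$ on a smooth affine variety $\cy\subset\ba^{d+1}\times\ba^C$, where the first factor has coordinates $(s,u)$. The degrees of $\cy$ and $\xi$ are at most $C$, since $\bb$ and $\theta$ enter only as parameters in fixed polynomials. Splitting $W$ again, we may assume that $\cy$ is irreducible. Let $\rho$ be its dimension.

Let $p_\bw\in\cy$ be the point with $s=0$, $u=\bw^2$ and $y=Y_0$. There $Y_0R=0$, so $\kappa=0$. Near $p_\bw$ take analytic coordinates $s$, $a-\bw$ and $y'=y-Y_0$. In these coordinates
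\[ \xi s=s,\qquad\xi y'=y'\Bigl(R+\sum\kappa_e\Omega_e\Bigr),\qquad\xi a=-(\text{first column of }\xi y').\]
So $\xi$ vanishes at $p_\bw$, and its linear part has eigenvalues $1,0,...,0$. The curve $\gamma_\bw=\{a=\bw,\ y'=0\}$ lifts the sliced leaf, and $\xi=s\,d/ds$ on it.

{\em Invariant subvarieties.} We claim that an irreducible $\xi$-invariant subvariety $Z$ through $p_\bw$, not contained in $s=0$, contains $\gamma_\bw$. The completed local ring at $p_\bw$ is the product of the generalised eigenspaces $\co_j$, $j\geq0$, of $\xi$. All eigenvalues on its quotient by $s$ are $0$, so $\co_j=s^j\co_0$. The ideal $I$ of $Z$ is the product of the $I\cap\co_j$. Since $s$ is not a zero divisor modulo $I$, we have $I\cap\co_j=s^j(I\cap\co_0)$. Elements of $\co_0$ are constant on $\gamma_\bw$, and those in $I$ vanish at $p_\bw$. This proves the claim. By the choice of $\theta$, no such $Z$ lies in $P=0$.

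{\em B\'ezout.} For $J\geq1$ let $\mathfrak a_J=(P,\xi P,...,\xi^JP)$. Its generators are sections of $L=\co(CkJ,CJ)$ on the closure of $\cy$ in $\bp^{d+1}\times\bp^C$, and $L^\rho\leq Ck^{d+1}J^\rho$. Let $Z'_E$ be the projection of $Z_E$ to $\bp^{d+1}$. We have $L^{\dim Z_E}\cdot Z_E\geq k^{\dim Z'_E}\deg Z'_E$. So (\ref{eq:dist}) gives, for each $\chi$,
\begin{equation}\label{eq:bez}
\sum_{{\rm codim}\,Z'_E=\chi}r_E\deg Z'_E\leq CJ^\rho k^\chi.
\end{equation}
Put $J_0=1$ and $J_{i+1}=J_i+\lceil K\rceil^{d+1}J_i^\rho$, so that $J_\rho\leq K^C$. Let $V_i$ be the union of those components of the zero set of $\mathfrak a_{J_i}$ in $\cy$ that are not contained in $s=0$. There are two cases for $\bw\in W$.

Suppose first that $p_\bw\in V_\rho$. The local dimensions of $V_0\supset...\supset V_\rho$ at $p_\bw$ cannot all differ, so some $V_i$ and $V_{i+1}$ have a common component $Z$ through $p_\bw$. By the claim, $\xi$ is transverse to $Z$ at a general point. Along the integral curve through that point, $\mathfrak a_{J_i}$ vanishes to order at least $J_{i+1}-J_i$. By (\ref{eq:loj}), $Z=Z_E$ for a component $E$ of the exceptional divisor of $\mathfrak a_{J_i}$ with $r_E\geq K^{d+1}J_i^\rho$.

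The projection $Z'$ lies in $P=0$, so it has codimension $\chi\geq1$. By (\ref{eq:bez}), the projections that arise for given $i$ and $\chi$ have total degree at most $C(k/K)^\chi$. They therefore lie on a hypersurface of degree at most $Ck/K$. None of them is contained in $s=0$, so we can divide its equation by the highest possible power of $s$ and then put $s=0$. This gives a non-zero polynomial in $u$ that vanishes at the corresponding points $\bw^2$.

Suppose now that $p_\bw\notin V_\rho$. Then $s$ vanishes on every $Z_E$ of $\mathfrak a_{J_\rho}$ through $p_\bw$. Let $M$ be the order of vanishing assumed in the lemma. Since $\xi=s\,d/ds$ on $\gamma_\bw$, the whole ideal $\mathfrak a_{J_\rho}$ vanishes to order at least $M$ there. By (\ref{eq:loj}), $p_\bw$ lies on some $Z_E\subset\{s=0\}$ with $r_E\geq M$.

Take the exponent in the lemma so large that $CJ_\rho^\rho k^\chi/M<(k/K)^{\chi-1}$ for $1\leq\chi\leq d+1$. By (\ref{eq:bez}), the case $\chi=1$ does not occur. For $\chi\geq2$ the projections have codimension $\chi-1$ in $\{s=0\}$ and total degree less than $(k/K)^{\chi-1}$. So they too lie on a hypersurface in $\{s=0\}$ of degree at most $Ck/K$.

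Multiply the boundedly many polynomials obtained and substitute $u=\bw^2$.
\end{proof}

\section{Galois orbits}\label{sec:orb}

\begin{lemma}\label{th:orbit}
Let $O\subset S$ be a Galois orbit and let $K\geq\log b$ be an integer. Suppose that the points of $O$ have height at most $K$, and that at least $|O|/K$ of them are glued points. Then $|O|\geq b^{2d}/K^C$.
\end{lemma}

\begin{proof}
Let $W$ be the set of types of the glued points in $O$. Let $\omega\geq1$ be the least degree of a non-zero polynomial vanishing on $W$. We will show that $\omega\geq b/K^C$. Put
\[ k=K^{6d+1}\omega,\qquad M=K^3k.\]

{\em The auxiliary polynomial.} We look for a non-zero $P\in\bz[t,u]$ of degree at most $k$ with
\begin{equation}\label{eq:aux}
P_\bj(\bw)=0\qquad\text{for all }\bw\in W\text{ and }|\bj|<M.
\end{equation}
By Lemma~\ref{th:exp}, for each $\bj$ this asks that a polynomial in $\bw$ of degree at most $CM$ vanish on $W$. Since $W$ lies on a hypersurface of degree $\omega$, it is enough to test this at $C\omega M^{d-1}$ suitable points of $W$. So (\ref{eq:aux}) amounts to at most $C\omega M^{2d-1}$ linear equations, with integer coefficients of size at most $b^{CM}$.

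There are at least $k^{2d}/(2d)!$ unknowns. This exceeds the number of equations by a factor of at least $cK^4>K^3+1$. Siegel's lemma gives a solution with
\[ \log\|P\|\leq Ck\log b,\]
where $\|P\|$ is the sum of the absolute values of the coefficients.

{\em It vanishes on $O$.} Let $x\in O$ be a glued point of type $\bw$. By Lemma~\ref{th:exp},
\begin{equation}\label{eq:value}
P(x)=\sum_\bj P_\bj(\bw)\,t(x)^\bj\quad\text{in }\bar\bq_\ell,
\end{equation}
and the $P_\bj(\bw)$ are $\ell$-integral rational numbers. We have $\val t_e(x)\geq1$, so $\val P(x)\geq M$. This holds for at least a fraction $1/K$ of the points of $O$. If $P(x)\neq0$, the product formula gives
\[ K^2k\log\ell=\frac MK\log\ell\leq h(P(x))\leq\log\|P\|+kK\leq CkK,\]
which is false for large $b$. So $P$ vanishes on $O$.

{\em Extrapolation.} For each $\bw\in W$ the sum (\ref{eq:value}) is therefore zero. By (\ref{eq:glued}) and Lemma~\ref{th:adm}, its non-zero terms with $|\bj|<D$ have pairwise distinct valuations. All the other terms have valuation at least $D$. So every term has valuation at least $D$, and
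\[ \val P_\bj(\bw)\geq D-C|\bj|.\]
On the other hand, by Lemma~\ref{th:exp} a non-zero $P_\bj(\bw)$ has numerator at most $b^{C(|\bj|+k)}$, and hence valuation at most $C(|\bj|+k)\log b$. If $k\leq cD/\log b$, it follows that
\[ P_\bj(\bw)=0\qquad\text{for all }\bw\in W\text{ and }|\bj|<cD/\log b.\]

Suppose that $cD/\log b\geq K^Ck$ for a large constant $C$. Then Lemma~\ref{th:van} applies with $K^{6d+2}$ in place of $K$. It gives a non-zero polynomial vanishing on $W$ whose degree is at most $C\omega/K<\omega$. This contradicts the definition of $\omega$. Hence $cD/\log b<K^Ck$, and so $\omega\geq b/K^C$.

{\em Counting.} No non-zero polynomial of degree less than $\omega$ vanishes on $W$, so
\[ |W|\geq\binom{\omega-1+d}d\geq\frac{\omega^d}{d!}.\]
A glued point of type $\bw$ has at least $D^d$ conjugates over $\bq_\ell$. They all lie in $O$ and satisfy $a_e^2=w_e^2$, so different types give disjoint sets. Thus $|O|\geq|W|D^d\geq b^{2d}/K^C$.
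\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By the proof of Theorem~\ref{th:glue} there are at least $\mu b^{2d}$ glued points, where $\mu=c\ell^{-2d}$. Let $K=\lceil C\mu^{-1}\log b\rceil$ with $C$ large. Since $\ell\leq C\log b$, we have $K\leq(\log b)^C$.

The orbits in which fewer than a fraction $1/K$ of the points are glued contain at most $|S|/K\leq\frac13\mu b^{2d}$ glued points. By (\ref{eq:height}), the orbits of height greater than $K$ contain at most $\frac13\mu b^{2d}$ points. So at least $\frac13\mu b^{2d}$ glued points lie in orbits to which Lemma~\ref{th:orbit} applies, and each of these orbits has at least $b^{2d}/(\log b)^C$ elements.

The map from $S$ to the lattice points is equivariant and at most $C$-to-one, and $N_{g,n}(\bb)\leq Cb^{2d}$. The theorem follows. The lower bound just proven and the upper bound $Cb^{2d}$ on the number of lattice points give the corollary.
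\end{proof}

\end{document}
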